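\documentclass[a4paper,oneside]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mA}{\mathfrak A}
\newcommand{\mB}{\mathfrak B}
\newcommand{\cP}{\mathcal P}
\newcommand{\df}{\mathcal D}
\newcommand{\M}{\mathsf M}
\newcommand{\most}{\mathsf{Most}\,}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\con}{\mathrm{const}}
\newcommand{\dep}{{=}}
\newcommand{\p}{\mathrm P}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\pp}{\mathrm{PP}}
\newcommand{\ch}{\mathrm{CH}}
\newcommand{\am}{\mathrm{AM}}
\newcommand{\CP}[1]{\mathrm C_{#1}\mathrm P}
\newcommand{\tu}[1]{\overline{#1}}

\begin{document}
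\title{The majority quantifier makes dependence atoms redundant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Durand, Ebbing, Kontinen and Vollmer proved that the sentences of $\df(\M)$, dependence logic with a majority quantifier, capture the counting hierarchy $\ch$. We remove the dependence atoms from this theorem, extend it to open formulas, and determine the power of each nesting depth. For $k\ge1$, the formulas of $\df(\M)$ with at most $k$ nested majority quantifiers define exactly the downward closed team properties in $\np^{\CP k}$. So do the formulas with $k+1$ majority quantifiers and no dependence atoms. This answers a question and proves a conjecture of those authors. No order on the structures is assumed.
\end{abstract}

\section{Introduction}

This paper determines which properties of teams over finite structures can be expressed with the majority quantifier $\M$. Dependence logic $\df$ \cite{V} is evaluated on sets of assignments, called teams. Its atoms
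\[\dep(t_1,\ldots,t_l)\]
say that within the team $t_l$ is a function of $t_1,\ldots,t_{l-1}$. Without these atoms the logic is just first-order logic. With them its sentences capture $\np$ \cite{V}, and its open formulas capture the downward closed team properties in $\np$ \cite{KV}.

Durand, Ebbing, Kontinen and Vollmer \cite{DEKV} added a quantifier $\M x$, which requires that at least half of the ways of supplementing the team with values for $x$ succeed. Building on Kontinen's second-order characterization of the counting hierarchy \cite{K}, they proved that the sentences of $\df(\M)$ capture $\ch$. They asked for the expressive power of the sentences without dependence atoms, a fragment that we call $\FO(\M)$. They also conjectured that the open formulas of $\df(\M)$ correspond to the downward closed properties in $\ch$.

Our main result settles both problems. Let a subscript bound the nesting depth of $\M$. We show that, for every $k\ge1$ and for teams of every arity,
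\[
\FO(\M)_{k+1}\;=\;\df(\M)_k\;=\;\text{the downward closed team properties in }\np^{\CP k}.
\]
This strengthens the theorem of \cite{DEKV} in three ways.
\begin{itemize}
\item Dependence atoms are not needed: $\FO(\M)$ already captures $\ch$.
\item The characterization covers open formulas, as conjectured.
\item It is exact at each depth, and $k+1$ occurrences of $\M$ are as strong as depth $k+1$. In particular, two occurrences express all of dependence logic. We show that depth one does not.
\end{itemize}

Our formulas quantify some variables that already have a value. The definitions of \cite{V,DEKV} allow this, and its effect is to merge assignments. We also study the formulas in which it is forbidden. Such sentences of $\FO(\M)$ still capture $\ch$ over structures with built-in arithmetic, but they cannot define connectivity of unordered graphs. For such formulas of $\df(\M)$ the conjecture fails unless $\ch=\am$.

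The closest earlier work is \cite{DEKV} and its journal version \cite{DEKVj}. The latter, which we cite from memory and do not use, also describes individual levels of $\ch$ by fragments of $\df(\M)$. Engstr\"om and Kontinen \cite{EK} extend $\df$ by first-order generalized quantifiers, and majority in that sense stays within $\np$. We borrow two ideas for our translation. One is to simulate a majority over functions by $\M$ on a team indexed by $A^r$ \cite{DEKV}. The other is to guess a relation that contains the given team \cite{KV}. The translation in \cite{DEKV} needs dependence atoms to compare the values of a function at different arguments. Our main new tool is a normal form in which the innermost formula reads one assignment at a time, and the last majority quantifier does the checking.

Section 2 fixes the definitions and lists the results that we quote. Section 3 proves the normal form and Section 4 the main theorem. Section 5 treats formulas without requantification, with one proof placed in the appendix.

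\section{Preliminaries}

Vocabularies and structures are finite. The domain of $\mA$ is $A$, and $n=|A|$ throughout.

\subsection{Dependence logic with a majority quantifier}

A \emph{team} $X$ with domain $V$ is a set of assignments $s\colon V\to A$, which we also call \emph{rows}. If $V=\{x_1,\ldots,x_m\}$, then $\rel(X)=\{s(\tu x):s\in X\}$. The assignment $s(a/x)$ maps $x$ to $a$ and otherwise agrees with $s$, whether or not $x\in V$. For $F\colon X\to A$ put
\[X(F/x)=\{s(F(s)/x):s\in X\},\qquad X(A/x)=\{s(a/x):s\in X,\ a\in A\}.\]

\begin{definition}[\cite{V,DEKV}]
The formulas of $\df(\M)$ are built from first-order literals, dependence atoms and negated dependence atoms by $\wedge,\vee,\exists,\forall$ and $\M$. In a structure $\mA$, a team $X$ satisfies
\begin{enumerate}
\item a first-order literal if all its rows do;
\item $\dep(t_1,\ldots,t_l)$ if any two rows that agree on $t_1,\ldots,t_{l-1}$ agree on $t_l$, and the negation of this atom if $X=\emptyset$;
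\item $\phi\wedge\psi$ if it satisfies both, and $\phi\vee\psi$ if it is the union of a team satisfying $\phi$ and a team satisfying $\psi$;
\item $\forall x\phi$ if $X(A/x)$ satisfies $\phi$, and $\exists x\phi$ if some $X(F/x)$ does;
\item $\M x\phi$ if $X(F/x)$ satisfies $\phi$ for at least $n^{|X|}/2$ functions $F\colon X\to A$.
\end{enumerate}
We then write $\mA\models_X\phi$. A sentence is true if $\{\emptyset\}$ satisfies it.
\end{definition}

The logic $\FO(\M)$ consists of the formulas without dependence atoms. The fragments $\df(\M)_k$ and $\FO(\M)_k$ allow at most $k$ nested occurrences of $\M$. The atoms $\dep(x)$ are called \emph{constancy atoms}, and $\con(\tu c)$ abbreviates $\bigwedge_i\dep(c_i)$. Implications between first-order formulas abbreviate their negation normal forms.

\begin{proposition}[\cite{V,DEKV}]\label{basic}
Every formula of $\df(\M)$ is satisfied by the empty team, and by all subteams of any team that satisfies it. A team satisfies a first-order formula iff each of its rows does.
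\end{proposition}

Suppose that $\psi$ is first-order, and let $p_s$ be the fraction of $a\in A$ for which $s(a/x)$ satisfies $\psi$. It follows that
\begin{equation}\label{product}
\mA\models_X\M x\psi\iff\prod_{s\in X}p_s\ge\tfrac12 .
\end{equation}
Satisfaction in $\df(\M)$ can depend on variables that are not free in the formula \cite{DEKV}. We therefore fix the domain of the team when we speak of definability.

\begin{definition}
An $m$-ary \emph{team property} is an isomorphism-closed class $\cP$ of pairs $(\mA,R)$, where $\mA$ has a fixed vocabulary $\tau$ and $R\subseteq A^m$. It is \emph{downward closed} if it contains all pairs $(\mA,\emptyset)$ and is closed under shrinking $R$. A formula $\phi(x_1,\ldots,x_m)$ \emph{defines} $\cP$ if
\[\mA\models_X\phi\iff(\mA,\rel(X))\in\cP\]
for all $\mA$ and all teams $X$ with domain $\{x_1,\ldots,x_m\}$.
\end{definition}

For $m=0$ the only teams are $\emptyset$ and $\{\emptyset\}$. This case is thus the definability of arbitrary classes of structures by sentences.

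\subsection{The counting hierarchy}

The levels of $\ch$ are $\CP0=\p$ and $\CP{k+1}=\pp^{\CP k}$. Note that $\CP k\subseteq\np^{\CP k}\subseteq\CP{k+1}$. Ordered structures are encoded in the usual way, by strings whose length depends only on $n$. The complexity of a class of unordered structures is that of the set of their codes under all orders. Besides Fagin's theorem \cite{F} that existential second-order logic captures $\np$, we use the following three results.

\begin{theorem}[Tor\'an \cite{Tor}]\label{toran}
If $L\in\np^{\CP k}$, there are $B\in\CP k$ and a polynomial $p\ge1$ such that $x\in L$ iff $(x,y)\in B$ for some $y\in\{0,1\}^{p(|x|)}$. If $L\in\CP{k+1}$, the same holds with ``more than half of the'' in place of ``some''.
\end{theorem}

\begin{theorem}[Toda \cite{Tod}, in relativized form]\label{toda}
For every oracle $B$ we have $\pp^{\mathrm{PH}^B}\subseteq\p^{\pp^B}$.
\end{theorem}

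\begin{theorem}[Saluja, Subrahmanyam and Thakur \cite{SST}]\label{sst}
For every $\#\p$ function $N$ on ordered structures there is a quantifier-free $\alpha$ such that $N(\mB)$ is the number of tuples $(\tu S,\tu z)$ of relations and elements that satisfy $\forall\tu x\exists\tu y\,\alpha(\tu x,\tu y,\tu z,\tu S)$ in $\mB$.
\end{theorem}

For a function symbol $g$, the formula $\most g\,\phi$ says that at least half of the interpretations of $g$ satisfy $\phi$. When some function symbols are called \emph{random}, $\Pr[\phi]$ is the probability of $\phi$ under independent uniform interpretations of them. Constants count as nullary functions.

\section{Majority over Row Formulas}

In this section all structures have two distinct distinguished elements $0$ and $1$.

\begin{definition}
Let $f_1,\ldots,f_l$ be $r$-ary function symbols outside $\tau$. A \emph{row formula} has the form
\[\exists\tu c\,\forall u_1\cdots\forall u_r\ \theta(\tu w,\tu c,\tu u,f_1(\tu u),\ldots,f_l(\tu u)),\]
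where $\theta(\tu w,\tu c,\tu u,\tu y)$ is a quantifier-free $\tau$-formula.
\end{definition}

Once $\tu c$ is chosen, such a formula inspects each row of the table of $f_1,\ldots,f_l$ separately.

\begin{lemma}\label{closure}
Up to equivalence, row formulas are closed under $\wedge$, $\vee$ and first-order $\exists$, and they include all quantifier-free formulas over $\tau\cup\{f_1,\ldots,f_l\}$.
\end{lemma}
\begin{proof}
Closure under $\wedge$ and $\exists$ is clear. For a disjunction, add existential variables $d,d'$ and use the matrix $(d=d'\wedge\theta)\vee(d\ne d'\wedge\theta')$. In a quantifier-free formula, repeatedly replace an innermost term $f_i(\tu t)$ by a new existential variable $c$, and add the conjunct $\forall\tu u(\tu u=\tu t\to f_i(\tu u)=c)$.
\end{proof}

The first step is to express a $\pp$ predicate by a majority, given some auxiliary relations.

\begin{lemma}\label{count}
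Let $L\in\pp$ be a class of ordered structures. There are a number $j$, a universal sentence $\psi(\tu h)$ with new function symbols $\tu h$, and a notion of \emph{admissible} pair $W\subseteq A^j$, $Z\subseteq A^{2j}$ with the following properties.
\begin{enumerate}
\item Admissibility is an isomorphism-invariant, polynomial-time property of $(A,0,W,Z)$, and admissible pairs always exist.
\item If $(W,Z)$ is admissible, then $\mB\in L$ iff $\Pr[\mu]\ge1/2$ in $(\mB,W,Z)$, where
\begin{align*}
\mu&:=(\tu d=\tu0\wedge\neg\psi(\tu h))\vee(W(\tu d)\wedge\beta(\tu d)),\\
\beta(\tu c)&:=\forall v_1\cdots\forall v_j\,(Z(\tu c,\tu v)\to h_0(\tu c,\tu v)=0).
\end{align*}
The random symbols are $\tu h$, the $j$ constants $\tu d$, and a further $2j$-ary symbol $h_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Counting rejecting paths gives $N\in\#\p$ and a threshold $T=T(n)\ge0$, computable in time polynomial in $n$, such that $\mB\in L$ iff $N(\mB)\le T$. Apply Theorem~\ref{sst} to $N$. As in \cite{DHKV}, we turn the formula into a universal one without changing the count. Regard $\tu z$ as constants, replace each relation in $\tu S$ by a function required to have values in $\{0,1\}$, and replace $\forall\tu x\exists\tu y\,\alpha$ by
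\[\forall\tu x\forall\tu y\,\bigl(\alpha(\tu x,\tu g(\tu x))\wedge(\alpha(\tu x,\tu y)\to\tu g(\tu x)\le_{\rm lex}\tu y)\bigr).\]
The Skolem functions $\tu g$ are unique when they exist. Hence $N(\mB)$ is the number of tuples $\tu h$ of functions that satisfy a universal sentence $\psi(\tu h)$.

There are $Q=n^e$ interpretations of $\tu h$, where $e$ is a polynomial in $n$. Since $N\le Q$, we may assume $T\le Q$. Fix $j\ge1$ with $n^j\ge2(n-1)e+3$ for all $n\ge2$, and put
\[\xi=\frac{\lceil n^jQ/2\rceil-Q+T}{Q}.\]
Write $Z_{\tu c}=\{\tu v:(\tu c,\tu v)\in Z\}$. Call $(W,Z)$ admissible if
\[\tu0\notin W\quad\text{and}\quad\sum_{\tu c\in W}n^{-|Z_{\tu c}|}=\xi .\]
This can be checked in polynomial time. We have $0\le\xi\le(n^j+1)/2$, and $n^e\xi$ is an integer. The base $n$ expansion therefore writes $\xi$ as a sum of at most $(n^j+1)/2+(n-1)e\le n^j-1$ terms $n^{-i}$ with $0\le i\le e\le n^j$. So an admissible pair exists.

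For an admissible pair the two disjuncts of $\mu$ exclude each other, and
\[\Pr[\mu]=n^{-j}\Bigl(1-\frac NQ+\xi\Bigr)=\frac{\lceil n^jQ/2\rceil+T-N}{n^jQ}.\]
As $T-N$ is an integer, this is at least $1/2$ iff $N\le T$.
\end{proof}

The order and the pair $(W,Z)$ will be guessed, so they have to be verified. Their correctness is a universal sentence that refers to several rows at once. We test it at a single random point. This catches an error only with inverse polynomial probability, so we first squeeze the acceptance probability to at most slightly above $1/2$. That takes a fair coin, and the coin has to be guessed too. We use a coin for which a wrong guess can only lower the chance of acceptance.

Let $\gamma=\forall v_1\cdots\forall v_q\,\gamma_0(\tu v)$, where $q\ge1$ and $\gamma_0$ is quantifier-free and has no random symbols. Let $\mu$ be a sentence with random symbols. Take a new $(q+2)$-ary relation symbol $U$ and new tuples $\tu v,\tu a,\tu b$ of random constants, of lengths $q$, $q+2$ and $q+2$. Call a tuple \emph{diagonal} if all its entries are equal, and let $\Delta$ say that $\tu a$ or $\tu b$ is diagonal. Define
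\begin{equation}\label{nu}
\nu:=\gamma_0(\tu v)\wedge\Bigl((\Delta\wedge\mu)\vee\bigl(\neg\Delta\wedge(U(\tu a)\leftrightarrow\neg U(\tu b))\bigr)\Bigr).
\end{equation}
Call $U$ \emph{balanced} if it contains exactly half of the non-diagonal tuples. Balanced relations exist because $n^{q+2}-n$ is even.

\begin{lemma}\label{guard}
For every $U$, if $\Pr[\nu]\ge1/2$, then $\gamma$ holds and $\Pr[\mu]\ge1/2$. If $U$ is balanced, the converse holds as well.
\end{lemma}
\begin{proof}
Let $\rho=\Pr[\gamma_0(\tu v)]$ and $\delta=\Pr[\Delta]$, and let $\lambda$ be the fraction of non-diagonal tuples that lie in $U$. Then $0<\delta\le2n^{-q-1}\le n^{-q}$, and by independence
\[\Pr[\nu]=\rho\,\bigl(\delta\Pr[\mu]+(1-\delta)\,2\lambda(1-\lambda)\bigr).\]
Here $2\lambda(1-\lambda)\le1/2$, with equality for balanced $U$. If $\gamma$ fails, then $\rho\le1-n^{-q}$, and so
\[\Pr[\nu]\le(1-n^{-q})(1+n^{-q})/2<1/2.\]
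If $\gamma$ holds, then $\Pr[\nu]-\frac12\le\delta(\Pr[\mu]-\frac12)$, with equality for balanced $U$.
\end{proof}

We can now prove the normal form. For $f\colon A^r\to A$ and $m\le r$, let $R_f=\{\tu a\in A^m:f(\tu a,0,\ldots,0)=1\}$.

\begin{proposition}\label{normal}
Let $k\ge1$, and let $\cP\in\np^{\CP k}$ be an $m$-ary team property. There are $r>m$ and a row formula $\eta(w_0,w_1)$ in $r$-ary symbols $f,g_1,\ldots,g_k$ such that the following holds for all $\mA$, all distinct $0,1\in A$ and all $R\subseteq A^m$. We have $(\mA,R)\in\cP$ iff there is an $f$ with $R_f=R$ and
\begin{equation}\label{nf}
(\mA,f)\models\most g_1\cdots\most g_k\ \eta(0,1).
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: from strings to functions.} Apply the first part of Theorem~\ref{toran} once and the second part $k-1$ times. We claim that this gives a class $L\in\pp$ such that, for every linear order $<$ on $A$,
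\begin{equation}\label{step1}
(\mA,R)\in\cP\iff\exists f'\,\most g'_1\cdots\most g'_{k-1}\ \bigl[(\mA,R,<,0,1,f',\tu g')\in L\bigr].
\end{equation}
The existential witness can be read off a function $f'$ of large enough arity. Consider next a majority over strings of length $p$. Choose an arity $a$ with $Q':=n^{n^a}\ge2^{p+1}$ for all $n\ge2$, and use $<$ to identify the $a$-ary functions with the numbers below $Q'$. Treat the first $2^p$ numbers as the strings, accept the next $\lceil Q'/2\rceil-2^{p-1}-1$ numbers, and reject the rest. Then at least half of the functions are accepted iff more than half of the strings are. Each $\CP i$ is closed under polynomial-time many-one reductions, so the claim follows.

\emph{Step 2: removing the order.} Apply Lemma~\ref{count} to $L$, obtaining $\mu$. By Fagin's theorem and Skolemization, the statement ``$<$ is a linear order and $(W,Z)$ is admissible'' is equivalent to $\exists\tu S\,\gamma$, where $\tu S$ lists relation and function symbols and $\gamma$ is universal. Form $\nu$ from $\gamma$ and $\mu$ as in \eqref{nu}. We claim that
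\begin{equation}\label{step2}
(\mA,R)\in\cP\iff\exists({<},f',W,Z,\tu S,U)\ \most g'_1\cdots\most g'_{k-1}\ \bigl[\Pr[\nu]\ge\tfrac12\bigr].
\end{equation}
From left to right, choose $<,W,Z,\tu S$ satisfying $\gamma$, a balanced $U$, and $f'$ as in \eqref{step1}. Then apply Lemmas \ref{count} and \ref{guard}.

Conversely, the right-hand side gives $\Pr[\nu]\ge1/2$ for at least one $\tu g'$. By Lemma~\ref{guard} the sentence $\gamma$, which does not mention $\tu g'$, is true. Thus $<$ is a linear order and $(W,Z)$ is admissible. By the two lemmas, every $\tu g'$ with $\Pr[\nu]\ge1/2$ now yields a structure in $L$. Since $\mathsf{Most}$ is monotone, \eqref{step1} gives $(\mA,R)\in\cP$.

\emph{Step 3: one function for each quantifier.} Divide the symbols into $k+1$ groups. Group $0$ consists of $R,<,f',W,Z,\tu S,U$. For $1\le i<k$, group $i$ consists of $g'_i$. Group $k$ consists of the random symbols of $\nu$. For a large enough $\ell$, give each symbol $S$ a tag $\tu t_S\in\{0,1\}^\ell$, so that tags within a group are distinct, $\tu t_R=\tu0$, and $\tu t_Z=\tu t_{h_0}$. Let $r$ be $\ell$ plus the largest arity of these symbols, and put
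\[\langle\tu v\rangle_S=(\tu v,0,\ldots,0,\tu t_S)\in A^r.\]
Write $g_0=f$. For $S$ in group $i$, replace $S(\tu v)$ by $g_i(\langle\tu v\rangle_S)$ if $S$ is a function symbol, and by $g_i(\langle\tu v\rangle_S)=1$ if it is a relation symbol.

Different symbols of one group use disjoint sets of arguments. Hence every interpretation of group $0$ arises from some $f$, and $R$ is decoded as $R_f$. Likewise, a uniform $g_i$ induces independent uniform interpretations of the symbols in group $i$. So \eqref{step2} turns into the required equivalence, with $\eta$ the image of $\nu$.

It remains to see that $\eta$ is a row formula. The sentence $\nu$ is built by $\wedge$, $\vee$ and $\exists$ from quantifier-free formulas and $\beta(\tu c)$, because $\neg\psi$ is existential and $\beta(\tu d)\equiv\exists\tu c\,(\tu c=\tu d\wedge\beta(\tu c))$. Since $Z$ and $h_0$ have the same arity and the same tag, $\beta(\tu c)$ becomes
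\[\forall\tu u\,\bigl((\tu u\text{ has the form }\langle\tu c,\tu v\rangle_Z\ \wedge\ f(\tu u)=1)\to g_k(\tu u)=0\bigr).\]
The condition on the form of $\tu u$ is a conjunction of equalities between entries of $\tu u$ and $\tu c,0,1$. This is a row formula, and Lemma~\ref{closure} completes the proof.
\end{proof}

\section{$\FO(\M)=\df(\M)$}

We begin with the upper bounds.

\begin{lemma}\label{upper}
For $k\ge0$, every team property definable in $\df(\M)_k$ or in $\FO(\M)_{k+1}$ is downward closed and belongs to $\np^{\CP k}$.
\end{lemma}
\begin{proof}
Downward closure is Proposition~\ref{basic}. For the complexity we use induction on $k$, for all finite team domains at once. Teams with a fixed domain have polynomial size. The class $\np^{\CP k}$ is closed under intersection, polynomially bounded existential quantification and polynomial-time many-one reductions. This handles literals, dependence atoms, $\wedge$, $\vee$, $\exists$ and $\forall$. Only the formulas $\M x\psi$ remain.

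If $k=0$, these occur only in $\FO(\M)_1$. There $\psi$ is first-order, and \eqref{product} can be evaluated in polynomial time. If $k\ge1$, then by induction $\psi$ defines a property in $\np^B$ for some $B\in\CP{k-1}$. By Theorem~\ref{toda}, $\M x\psi$ defines a property in $\pp^{\np^B}\subseteq\p^{\pp^B}\subseteq\np^{\CP k}$.
\end{proof}

For the converse we first allow constancy atoms.

\begin{lemma}\label{lower}
Let $k\ge1$. Every downward closed team property $\cP\in\np^{\CP k}$ is defined by a formula with $k$ occurrences of $\M$ whose dependence atoms all lie in a single subformula of the form $\con(\cdots)$.
\end{lemma}
\begin{proof}
Let $\eta=\exists\tu c\,\forall\tu u\,\theta(w_0,w_1,\tu c,\tu u,f(\tu u),g_1(\tu u),\ldots,g_k(\tu u))$ be given by Proposition~\ref{normal}. With $\tu x=x_1,\ldots,x_m$, define
\begin{align*}
\chi:={}&\M z_1\cdots\M z_k\,\exists\tu c\,\bigl(\theta(w_0,w_1,\tu c,\tu u,y,\tu z)\wedge\con(w_0,w_1,\tu c)\bigr),\\
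\phi:={}&\exists w_0\exists w_1\Bigl(w_0\ne w_1\wedge\forall\tu u\,\exists y\,\bigl((\tu u=(\tu x,w_0,\ldots,w_0)\to y=w_1)\\
&\hspace{5cm}\wedge\exists\tu x\,(\tu x=(w_0,\ldots,w_0)\wedge\chi)\bigr)\Bigr).
\end{align*}
Assume $n\ge2$. For distinct $0,1\in A$ and $f\colon A^r\to A$, let $Y_f$ be the team that has, for each $\tu a\in A^r$, the row
\[w_0=0,\quad w_1=1,\quad\tu x=\tu0,\quad\tu u=\tu a,\quad y=f(\tu a).\]
The functions from $Y_f$ to $A$ correspond bijectively to the $r$-ary functions on $A$. The same is true after each $z_i$ has been added. Therefore
\begin{equation}\label{table}
\mA\models_{Y_f}\chi\iff f\text{ satisfies }\eqref{nf}.
\end{equation}

The empty team satisfies $\phi$ and has the property $\cP$, so let $X\ne\emptyset$. Suppose that $(\mA,\rel(X))\in\cP$. Choose distinct $0,1$ and an $f$ that satisfies \eqref{nf} and $R_f=\rel(X)$. Give $w_0,w_1,y$ the values $0,1,f(\tu u)$. The implication in $\phi$ then holds in every row. Overwriting $\tu x$ by $\tu0$ produces exactly $Y_f$, so $\mA\models_X\phi$ by \eqref{table}.

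Conversely, suppose that $\mA\models_X\phi$, and let $Y$ be the resulting team that satisfies $\chi$. Some supplement of $Y$ satisfies $\con(w_0,w_1)$, so these variables have constant values $0\ne1$ in $Y$. Every $\tu a\in A^r$ is the value of $\tu u$ in some row of $Y$. Moreover, for each $\tu b\in\rel(X)$ some row of $Y$ has $\tu u=(\tu b,\tu0)$ and $y=1$. Select one row for each value of $\tu u$, taking a row with $y=1$ whenever there is one. This gives a subteam $Y_f\subseteq Y$ with $\rel(X)\subseteq R_f$. By Proposition~\ref{basic} it satisfies $\chi$. Hence $(\mA,R_f)\in\cP$ by \eqref{table} and Proposition~\ref{normal}. As $\cP$ is downward closed, $(\mA,\rel(X))\in\cP$.

If $n=1$, only the empty team satisfies $\phi$. There are finitely many one-element structures up to isomorphism, so some first-order sentence $\sigma$ says that $n=1$ and $(\mA,A^m)\in\cP$. Then $\sigma\vee\phi$ defines $\cP$.
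\end{proof}

One more majority quantifier removes the constancy atoms.

\begin{lemma}\label{constancy}
Let $\tu c$ be a nonempty tuple of variables from $V$, let $\tu x$ list the other variables of $V$, and let $a,b_1,b_2,z$ be new. If $n\ge2$, then on teams with domain $V$ the formula $\con(\tu c)$ is equivalent to
\[\forall a\,\exists b_1\exists b_2\,\bigl((a=c_1\vee a=b_1\vee a=b_2)\wedge\exists a\,\exists\tu x\,\M z\ z\ne c_1\bigr).\]
\end{lemma}
\begin{proof}
By \eqref{product}, a team $Y$ satisfies $\M z\,z\ne c_1$ iff $(1-1/n)^{|Y|}\ge1/2$. Let $t=\lfloor n/2\rfloor$. This is the least number of pairs that cover a set of $n-1$ elements.

Suppose that $\tu c$ is constant. Fix $t$ pairs that cover all elements except possibly the value of $c_1$, and always choose $(b_1,b_2)$ among them so that the first conjunct holds. Overwrite $a$ and $\tu x$ by the value of $c_1$. At most $t$ rows remain, and $(1-1/n)^t\ge1-t/n\ge1/2$.

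Suppose that $\tu c$ takes two values. The first conjunct forces each of them to occur with at least $t$ values of $(b_1,b_2)$. These variables are not overwritten, so at least $2t$ rows reach $\M z$. Since $2t\ge\max(2,n-1)$,
\[\Bigl(1-\frac1n\Bigr)^{-2t}=\Bigl(1+\frac1{n-1}\Bigr)^{2t}>1+\frac{2t}{n-1}\ge2 .\]
Thus the formula fails.
\end{proof}

\begin{theorem}\label{main}
Let $k\ge1$. For a team property $\cP$ of any arity $m\ge0$, the following are equivalent.
\begin{enumerate}
\item $\cP$ is downward closed and belongs to $\np^{\CP k}$.
\item $\cP$ is definable in $\df(\M)_k$.
\item $\cP$ is definable with $k$ occurrences of $\M$ and no dependence atoms other than constancy atoms.
\item $\cP$ is definable in $\FO(\M)_{k+1}$.
\item $\cP$ is definable with $k+1$ occurrences of $\M$ and no dependence atoms.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lower} gives $1\Rightarrow3$. Applying Lemma~\ref{constancy} to the formula built there gives $1\Rightarrow5$. One-element structures are not affected by this replacement, because of the conjunct $w_0\ne w_1$. The implications $3\Rightarrow2$ and $5\Rightarrow4$ are trivial, and Lemma~\ref{upper} gives $2\Rightarrow1$ and $4\Rightarrow1$.
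\end{proof}

\begin{corollary}\label{cor}
Both $\FO(\M)$ and $\df(\M)$ define exactly the downward closed team properties in $\ch$. In particular, the sentences of $\FO(\M)$ capture $\ch$ over all finite structures.
\end{corollary}

By the case $k=1$, every team property definable in $\df$ can be defined with two occurrences of $\M$ and no dependence atoms. The next result shows that two is optimal, and hence that Theorem~\ref{main} fails for $k=0$. The proof counts maximal teams, following the dimension method of \cite{HLV}.

\begin{proposition}
The property defined by $\dep(x_1,x_2,x_3)$ is not definable in $\FO(\M)_1$.
\end{proposition}
\begin{proof}
The maximal teams that satisfy the atom are the graphs of the $n^{n^2}$ binary functions. We show by induction that a formula of $\FO(\M)_1$ has only $n^{O(n)}$ maximal satisfying teams with any fixed domain.

A literal has one. Consider $\M x\psi$ with $\psi$ first-order. By \eqref{product} and $(1-1/n)^n<1/2$, a maximal team consists of all rows with $p_s=1$ and fewer than $n$ others. This leaves $n^{O(n)}$ possibilities. A maximal team for a conjunction or a disjunction is the intersection or the union, respectively, of maximal teams for its two parts. A maximal team for $\exists x\psi$ has the form $\{s:s(a/x)\in Y\text{ for some }a\}$, where $Y$ is maximal for $\psi$. For $\forall x\psi$ the same holds with ``all'' in place of ``some''.
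\end{proof}

\section{Formulas without Requantification}

Fix the domain $V$ of the teams. We call a formula \emph{regular} if none of its quantifiers binds a variable of $V$ or a variable already bound by an enclosing quantifier. For $m=0$ the formula of Lemma~\ref{lower} is regular. So for sentences, conditions 1--3 of Theorem~\ref{main} remain equivalent under this restriction. We used requantification in two places: to eliminate constancy atoms, and to handle free variables. The first use cannot be avoided.

\begin{proposition}\label{conn}
No regular sentence of $\FO(\M)$ defines the class of connected graphs.
\end{proposition}
\begin{proof}
We use Hella's bijective game \cite{H}. Let $s,s'$ be assignments with the same domain into graphs $\mA,\mB$ of equal size. Write $s\equiv_0s'$ if they satisfy the same atomic formulas. Write $s\equiv_{q+1}s'$ if $s\equiv_0s'$ and, for a new variable $x$, some bijection $\pi_s\colon A\to B$ satisfies $s(a/x)\equiv_qs'(\pi_s(a)/x)$ for all $a$.

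Suppose that a bijection $s\mapsto s'$ from $X$ to $X'$ satisfies $s\equiv_qs'$ for all $s$. We claim that $X$ and $X'$ satisfy the same regular $\FO(\M)$-formulas of quantifier rank at most $q$. The induction steps for literals and connectives are immediate. At a quantifier the variable $x$ is new, so no rows merge. The maps $\pi_s$ match the rows of $X(A/x)$ and $X'(B/x)$ up to $\equiv_{q-1}$. They also give a bijection $F\mapsto F'$, where $F'(s')=\pi_s(F(s))$, such that $X(F/x)$ and $X'(F'/x)$ are matched in the same way. This settles $\forall$, $\exists$ and $\M$.

For each $q$ and all large $N$, the empty assignments into a cycle of length $2N$ and into two disjoint cycles of length $N$ are $\equiv_q$-equivalent. This is the standard consequence of Hanf equivalence for bijective games \cite{N}. The proposition follows.
\end{proof}

The second use cannot be avoided unless the counting hierarchy collapses to the Arthur--Merlin class $\am$.

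\begin{proposition}
If every downward closed unary team property in $\ch$ is defined by a regular formula of $\df(\M)$, then $\ch=\am$.
\end{proposition}
\begin{proof}
For regular $\phi$ define $\val_\phi(X)\in[0,1]$ as follows. For literals and for possibly negated dependence atoms it is the truth value. Further,
\begin{gather*}
\val_{\phi\wedge\psi}(X)=\val_\phi(X)\val_\psi(X),\qquad
\val_{\phi\vee\psi}(X)=\max_{Y\subseteq X}\val_\phi(Y)\val_\psi(X\setminus Y),\\
\val_{\forall x\phi}(X)=\val_\phi(X(A/x)),\qquad
\val_{\exists x\phi}(X)=\max_F\val_\phi(X(F/x)),
\end{gather*}
and $\val_{\M x\phi}(X)$ is the average of $\val_\phi(X(F/x))$ over all $F$. This is the value of a public-coin game with a constant number of rounds. Merlin moves at $\exists$ and $\vee$, Arthur moves at $\M$, and at a connective Merlin must win both subgames in turn.

Let $\phi$ have $l$ occurrences of $\M$. Induction on $\phi$ gives three facts.
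\begin{enumerate}
\item If $\mA\models_X\phi$, then $\val_\phi(X)\ge2^{-l}$.
\item If $\mA\not\models_X\phi$, then $\val_\phi(X)\le1-2^{-l}$.
\item If $X\cap X'=\emptyset$, then $\val_\phi(X\cup X')\le\val_\phi(X)\val_\phi(X')$.
\end{enumerate}
For 1 and 2, splits can be taken disjoint by downward closure, and at $\M$ the induction hypothesis applies to at least half of the functions $F$. For 3, regularity keeps the extensions of $X$ and $X'$ disjoint. At $\exists$ and $\vee$ we restrict an optimal choice to $X$ and to $X'$. At $\M$ we use that the two restrictions of a uniform $F$ are independent.

Now let $K\in\ch$ be a class of structures, and let a regular $\phi(x)$ define the property ``$R=\emptyset$ or $\mA\in K$''. If $\mA\in K$, the team of all $n$ rows satisfies $\phi$. By 1 and 3, some singleton team then has value at least $2^{-l/n}$, which tends to $1$. If $\mA\notin K$, every singleton team has value at most $1-2^{-l}$ by 2. Let Merlin choose a singleton team and then play the game. For large $n$ this is a constant-round protocol for $K$ with a constant gap. Arthur's choices can be sampled from fair bits with exponentially small error. Such protocols recognize only languages in $\am$ \cite{BM}. Thus $\ch\subseteq\am$, and the reverse inclusion holds since $\am\subseteq\pp^{\np}$.
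\end{proof}

Built-in arithmetic removes the obstacle of Proposition~\ref{conn}.

\begin{theorem}\label{arith}
Over structures with built-in $<$, $+$ and $\times$, the regular sentences of $\FO(\M)$ capture $\ch$.
\end{theorem}

The appendix contains the proof.

\section{Conclusion and Open Questions}

First-order logic with the quantifier $\M$ expresses every downward closed team property in $\ch$. From depth one onwards, dependence atoms are worth exactly one additional majority quantifier. Since $\CP k\subseteq\np^{\CP k}\subseteq\CP{k+1}$, the hierarchy obtained by counting occurrences of $\M$ is infinite iff the counting hierarchy is.

Two fragments still lack an exact description. One is $\FO(\M)_1$, which lies strictly below $\df$ for open formulas. The other is the regular part of $\FO(\M)$ without arithmetic. In particular, we do not know whether a built-in order alone suffices in Theorem~\ref{arith}.

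\section{Appendix}

Here $A=\{0,\ldots,n-1\}$ carries $<$, $+$ and $\times$. Polynomially bounded numbers are coded by tuples in base $n$, and arithmetic on such tuples is first-order definable \cite{S}. A \emph{weight} is a first-order definable, polynomially bounded function $w$ from assignments to $\mathbb N$. We put $w(Y)=\sum_{s\in Y}w(s)$. A team is \emph{pointed} by a first-order formula $\pi$ if exactly one of its rows satisfies $\pi$.

\begin{lemma}\label{threshold}
For each $d\ge0$ there is a definable integer $b_d=\Theta(n^{d+1/2})$, depending only on $n$, with the following property. For every domain $V$, weight $w$ and first-order formula $\pi$, some regular $\FO(\M)$-formula expresses $w(Y)<b_d$ on all teams $Y$ with domain $V$ that are pointed by $\pi$, provided that $n$ is large enough.
\end{lemma}
\begin{proof}
For any threshold test it is enough to treat the case where $w(Y)$ is the number $y$ of rows that satisfy a first-order formula $\alpha$. Indeed, we can prefix $\forall\tu v$, let $\alpha$ say $\tu v<w$, and point the new team by $\pi\wedge\tu v=\tu0$.

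For $d=0$, choose $b=b_0\in\{\lfloor\sqrt n\rfloor-1,\lfloor\sqrt n\rfloor\}$ with $n+b$ even, and take
\[\forall v\,\M z\,\bigl(((v=0\wedge\alpha)\to z\ne0)\wedge((v=1\wedge\pi)\to z<(n+b)/2)\bigr).\]
By \eqref{product} this holds iff $(1-1/n)^y(1+b/n)\ge1$. For $y\ge b$ the left side is at most $(1-n^{-2})^b<1$. For $y<b$ it is at least $(1-(b-1)/n)(1+b/n)$, which is at least $1$ because $b(b-1)\le n$.

For the induction step put $b=b_d$, $K=n^d$ and $a=\lfloor n/2\rfloor-\lfloor b/(2K)\rfloor$. Note that $K=o(b)$ and $b=o(nK)$. Consider $\forall v\,\M z\,\chi$, where $\chi$ expresses that the total $w'$-weight is below $b$, on teams pointed by $\pi\wedge v=0$. Here
\[
w'=\begin{cases}
1&\text{if }\alpha\wedge v=0\wedge z=0,\\
z\,n^{i-1}&\text{if }\pi\wedge v=i,\quad 1\le i\le d,\\
\max(z-a,0)\,K&\text{if }\pi\wedge v=d+1,\\
0&\text{otherwise.}
\end{cases}
\]
For a random supplement the total weight is $B+t'$. The first case contributes $B$, which is binomial with parameters $y$ and $1/n$. The other cases contribute $t'$.

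Let $z_i$ be the value of $z$ in the row with $\pi\wedge v=i$. Then $t=\sum_{i=1}^{d+1}z_in^{i-1}$ is uniform on $\{0,\ldots,nK-1\}$ and independent of $B$. If $z_{d+1}\ge a$, then $t'=t-aK$. Otherwise $t'<K$ and $t<aK$. Hence, whenever $B\le b-K$,
\[B+t'<b\iff t<aK+b-B.\]
For large $n$ the bound on the right lies between $0$ and $nK$. Given such a value of $B$, the formula $\chi$ therefore holds with probability
\[\frac{aK+b-B}{nK}=\frac12+\frac{b^*-nB}{n^2K},\qquad\text{where }b^*:=n\Bigl(aK+b-\frac{nK}2\Bigr)=\Bigl(\frac12+o(1)\Bigr)nb.\]

If $y\le b^*+1$, then $B$ has mean at most $(\frac12+o(1))b$. The Chernoff bound gives $\Pr[B>b-K]\le e^{-\Omega(\sqrt n)}$. All quantities above are polynomially bounded, so, uniformly for these $y$,
\[\Pr[\chi]=\frac12+\frac{b^*-y}{n^2K}\pm e^{-\Omega(\sqrt n)}.\]
Now $2b^*$ is an integer, and $\Pr[\chi]$ is nonincreasing in $y$. For large $n$, the formula $\forall v\,\M z\,\chi$ is thus true when $y<b^*$ and false when $y>b^*$.

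To exclude equality, choose a definable $\varepsilon\in\{0,1\}$ such that $b^*-\varepsilon$ is not an even integer. Apply the test just constructed to the weight $2w$, increased by $\varepsilon$ on the row that satisfies $\pi$. It expresses $w(Y)<b_{d+1}$, where $b_{d+1}=\lceil(b^*-\varepsilon)/2\rceil=\Theta(nb)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{arith}]
The upper bound is Lemma~\ref{upper}. Given a class in $\ch$, take the regular sentence $\phi$ from the proof of Lemma~\ref{lower}, with $m=0$. Every team that reaches its constancy atoms has exactly $N=n^r$ rows, one for each value of $\tu u$. It is therefore pointed by $\tu u=\tu0$.

Let $Y$ be such a team, let $c$ be a variable, and let $c_0$ be its value in the distinguished row. We claim that $c$ is constant in $Y$ iff
\[\sum_{s\in Y}s(c)\ge Nc_0\quad\text{and}\quad\sum_{s\in Y}s(c)^2\le Nc_0^2.\]
Constancy clearly implies both inequalities, and together they give $\sum_s(s(c)-c_0)^2\le0$. They can be rewritten as
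\[\sum_{s\in Y}(n-s(c))+Nc_0\le Nn,\qquad\sum_{s\in Y}s(c)^2+N(n^2-c_0^2)\le Nn^2.\]
Charging the term with $c_0$ to the distinguished row, each has the form $w(Y)\le C$ for a weight $w$ and a polynomial $C$ in $n$. Take $d$ such that $b_d>C$ for large $n$, and add $b_d-1-C$ to the weight of the distinguished row. Lemma~\ref{threshold} then expresses the inequality by a regular formula of $\FO(\M)$.

Replacing each constancy atom in this way gives a regular $\FO(\M)$-sentence $\phi'$ that is correct for all $n\ge n_0$, for some $n_0$. Let the first-order sentence $\sigma$ define the finitely many members of the class with $n<n_0$. Then $\sigma\vee(\text{``}n\ge n_0\text{''}\wedge\phi')$ defines the class.
\end{proof}

\end{document}
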